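# Octupolar bremsstrahlung waveform to all loop orders at the third-and-a-half post-Newtonian accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generic masses, the even-parity octupolar part $U_3$ of the frequency-domain scattering waveform is known through two loops. We remove the truncation in $G$, keeping the fractional 3PN (absolute 3.5PN) accuracy of Bini, Damour and Geralico. The conservative and tail contributions are finite sums over one family of integrals, with coefficients given by a terminating formula. The dissipative 2.5PN contribution, due to radiation reaction, quadratic multipole couplings and nonlinear memory, is reduced exactly in $G$ to ten master integrals, and all its coefficients are listed. We extract its three-loop term and find that a dilogarithmic master enters at four loops. The formulas hold for every eccentricity above one. Their loop expansion converges for $GM/(bp_\infty^2)<1$. We check them against known two-loop terms, circular-orbit modes and soft limits.

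## I. Introduction

The radiation from a hyperbolic encounter of two nonspinning masses is encoded in $W=\lim_{r\to\infty}\frac{c^4r}{4G}\bar m^i\bar m^jh_{ij}$, where $\bar{\mathbf m}$ is a null vector orthogonal to the emission direction $\mathbf n$. In the Multipolar Post-Minkowskian (MPM) formalism,
$$
W=U_2+\frac1c(V_2+U_3)+\dots,\qquad U_3=\frac1{3!}U_{ijk}n^i\bar m^j\bar m^k .\tag{1.1}
$$
The $n$-loop term of $W$ is of order $G^{n+1}$.

Bini, Damour and Geralico obtained $\hat U_3(\omega)$ through two loops at fractional third post-Newtonian (3PN) order [1], following their treatment of $U_2$ [2]. Brunello *et al.* have since carried the two-loop waveform to 6PN [3]. Beyond two loops the known results are partial:

- At first order in the mass ratio, $W$ is known through $G^7$ [4].
- Transforms exact in $G$ are known at Newtonian order (see [5]) and, for the $(2,2)$ mode, at 1PN [6].
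- The nonlinear memory is known through three loops [7], and at leading multipolar order for any eccentricity [8].

To our knowledge, the dissipative waveform at finite frequency has not been obtained beyond two loops.

Here we determine $\hat U_3$ **at the PN accuracy of [1], for any mass ratio, and exactly in $G$**. The result is Eq. (2.7), with its two parts given in Eqs. (4.4) and (4.10).

The multipole moments are taken from [9]. Their instantaneous time-domain contributions on general orbits were worked out in [10]. The radiation-reacted orbit was solved in [11], and we rederive its 2.5PN part in a form suited to the Fourier transform. Integration by parts is the standard tool at fixed order in $G$ [3,4]. We apply it before expanding in $G$.

We use the following conventions.

1. $M=m_1+m_2$, $\mu=\nu M=m_1m_2/M$ and $X_{12}=(m_1-m_2)/M$. As in [1], we use modified harmonic coordinates in the center-of-mass frame. The conservative periastron lies on the $x$ axis at $t=0$.
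2. The impact parameter $b$ and $p_\infty=c\sqrt{\gamma^2-1}$ are set to one. Then $GM$, $\omega$ and $1/c$ become
$$
\alpha=\frac{GM}{bp_\infty^2},\qquad u=\frac{\omega b}{p_\infty},\qquad \eta=\frac{p_\infty}{c}.\tag{1.2}
$$
We write $\varpi=\sqrt{1+\alpha^2}$. Units are restored by multiplying $\hat U_3$ by $bp_\infty^2$.
3. The relative position is $\zeta=x+iy=re^{i\varphi}$, and $s=1/r$, $\rho=\dot r$, $\Sigma=r\dot r$.
4. With $\mathbf a_\pm=\mathbf e_x\pm i\mathbf e_y$, the components of a symmetric trace-free tensor are $T_{\pm3}=T_{ijk}a_\pm^ia_\pm^ja_\pm^k$ and $T_{\pm1}=5T_{ijk}a_\pm^ia_\pm^ja_\mp^k$. Those of $x^{\langle ijk\rangle}$ are $B_m=r^3e^{im\varphi}$.

Denote the components of $U_{ijk}$ by $-\mu X_{12}\,\mathcal U_m$, and let $n_\pm=\mathbf n\cdot\mathbf a_\pm$, $\bar m_\pm=\bar{\mathbf m}\cdot\mathbf a_\pm$. Then
$$
\begin{aligned}
U_3=-\frac{\mu X_{12}}{48}\Big[&\mathcal U_3\,n_-\bar m_-^2+\mathcal U_1(n_+\bar m_-^2+2n_-\bar m_+\bar m_-)\\
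&+\mathcal U_{-3}\,n_+\bar m_+^2+\mathcal U_{-1}(n_-\bar m_+^2+2n_+\bar m_+\bar m_-)\Big].
\end{aligned}\tag{1.3}
$$
The transforms $\hat{\mathcal U}_m=\int dt\,e^{iut}\mathcal U_m$ obey $\hat{\mathcal U}_{-m}(u)=[\hat{\mathcal U}_m(-u)]^*$. We therefore give $m=1,3$ for real $u\neq0$ of either sign.

## II. MPM waveform: the octupolar building blocks

The time-even part of the 3PN source octupole is [9]
$$
I_{ijk}=-\mu X_{12}\left[\mathcal A\,x^{\langle ijk\rangle}+\mathcal B\,r\,x^{\langle ij}\dot x^{k\rangle}+\mathcal C\,r^2x^{\langle i}\dot x^{jk\rangle}+\mathcal D\,r^3\dot x^{\langle ijk\rangle}\right].\tag{2.1}
$$
The four coefficients are polynomials in $\dot r$, $\dot{\mathbf x}^2$ and $GM/r$. At 3PN they are also linear in $\ln(r/r_0)$. Thus $I_m=-\mu X_{12}B_m\mathcal P_m$, where, with $q=\dot r+ir\dot\varphi$,
$$
\begin{aligned}
\mathcal P_3&=\mathcal A+\mathcal Bq+\mathcal Cq^2+\mathcal Dq^3,\\
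\mathcal P_1&=\mathcal A+\tfrac13\mathcal B(2q+\bar q)+\tfrac13\mathcal C(q^2+2q\bar q)+\mathcal Dq^2\bar q .
\end{aligned}\tag{2.2}
$$

At 2.5PN the canonical moment $M_{ijk}$ receives two further contributions [1,9,13]. With $g=GM/r$, they are
$$
-\frac{G\mu^2X_{12}}{c^5}\left[-\frac{56}{9}\frac{g\dot r}{r}x^{\langle ijk\rangle}+\left(\frac{232}{15}g-\frac{12}5\dot{\mathbf x}^2\right)x^{\langle ij}\dot x^{k\rangle}\right]
$$
and
$$
\frac{4G}{c^5}\left[\ddot{\mathsf W}I_{ijk}-\dot{\mathsf W}\dot I_{ijk}+3I_{\langle ij}\dot Y_{k\rangle}\right].
$$
The gauge moments satisfy $\mathsf W=\mu r\dot r/3$ and $\dot Y_i=-\frac15\mu X_{12}(\dot{\mathbf x}^2-2g)\dot x^i$. Together, the two contributions add to $B_m$ the quantity
$$
\frac{G\mu}{c^5}\left[-\frac{68}9\frac{g\dot r}{r}B_m+\left(\frac{44}9g-\frac43\dot{\mathbf x}^2\right)\dot B_m\right].\tag{2.3}
$$

The radiative moment $U_{ijk}$ is the sum of $M^{(3)}_{ijk}$, the tails, and the following quadratic terms [9]:
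$$
\begin{aligned}
U^{\rm quad}_{ijk}=\frac G{c^5}\Big[&\sum_{n=0}^6a_nM^{(n)}_{a\langle i}M^{(6-n)}_{jk\rangle a}+\sum_{n=0}^5a'_n\,\epsilon_{ab\langle i}M^{(n)}_{j\underline a}S^{(5-n)}_{k\rangle b}\\
&+\tfrac{12}5S_{\langle i}S^{(4)}_{jk\rangle}+\tfrac9{20}\epsilon_{ab\langle i}M^{(5)}_{jk\rangle a}S_b\Big],
\end{aligned}\tag{2.4}
$$
$$
\dot U^{\rm mem}_{ijk}=\frac G{c^5}\left[-\tfrac13M^{(3)}_{a\langle i}M^{(4)}_{jk\rangle a}-\tfrac45\epsilon_{ab\langle i}M^{(3)}_{j\underline a}S^{(3)}_{k\rangle b}\right].\tag{2.5}
$$
Here $12a_n=(3,3,3,-16,-27,-9,1)$ and $5a'_n=(-9,-27,-8,12,3,1)$.

For $\omega>0$, the tail and tail-of-tail terms combine into the factor [1]
$$
\mathcal T=1+\varepsilon(\pi+2i\ell_1)+2\varepsilon^2\left[\frac{\pi^2}{12}+i\pi\ell_1-\ell_1^2+\frac{13}{21}\left(\frac{i\pi}2-\ell_2\right)\right].\tag{2.6}
$$
Its conjugate applies for $\omega<0$. Here $\varepsilon=GE\omega/c^5$, with $E$ the total energy. In terms of the MPM scales $b_0$ and $r_0$,
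$$
\ell_1=\ln\frac{2b_0\omega}c+\gamma_E-\frac{97}{60},\qquad \ell_2=\ln\frac{2r_0\omega}c+\gamma_E-\frac{65127}{36400}.
$$

Products of 2.5PN terms with other corrections start at $\eta^7$, so
$$
\boxed{\hat{\mathcal U}_m=\mathcal T\,\hat{\mathcal U}^{\rm cons}_m+\nu\eta^5\,\hat{\mathcal U}^{\rm diss}_m+O(\eta^7).}\tag{2.7}
$$
The conservative part is $(B_m\mathcal P_m)^{(3)}$ on the conservative orbit. The dissipative part collects Eqs. (2.3)–(2.5) and the radiation-reaction correction to $B_m^{(3)}$.

## III. Evaluation of the orbit

### A. Conservative motion

Through 3PN, the energy and angular-momentum integrals can be inverted as [12]
$$
\dot r^2=R(s),\qquad \dot\varphi=s^2H(s).\tag{3.1}
$$
At each PN order, $R$ and $H$ are polynomials in $s$ and $\alpha$. They begin with
$$
\begin{aligned}
R&=1+2\alpha s-s^2+\eta^2\big[(2\nu-1)(1-s^2)+(7\nu-6)\alpha s\\
&\hspace{9em}+(5\nu-10)\alpha^2s^2+(8-3\nu)\alpha s^3\big]+\dots,\\
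H&=1+\eta^2\left[\nu-\tfrac12+(2\nu-4)\alpha s\right]+\dots
\end{aligned}
$$

Let $s_0\pm s_1$ be the roots of $R$ that tend to $\alpha\pm\varpi$. Write $R=[s_1^2-(s-s_0)^2]\tilde R(s)$ and $N=s_1^2-s_0^2$. Both $\tilde R$ and $N$ are $1+O(\eta^2)$. Define anomalies $\chi$ and $v$ by
$$
s=s_0+s_1\cos\chi=\frac N{s_1\cosh v-s_0}.\tag{3.2}
$$
Then $\dot r=s_1\tilde R^{1/2}\sin\chi$, $\dot\chi=s^2\tilde R^{1/2}$ and $d\chi/dv=s/\sqrt N$.

Decompose $\tilde R^{-1/2}=\tau_0+\tau_1s+s^2\tau(s)$. Integration gives
$$
\begin{aligned}
t&=\tau_0N^{-3/2}(s_1\sinh v-s_0v)+\tau_1N^{-1/2}v+f\chi+g_t(\chi),\\
\varphi&=K\chi+g_\varphi(\chi),
\end{aligned}\tag{3.3}
$$
where $f\chi+g_t=\int_0^\chi\tau\,d\chi$ and $K\chi+g_\varphi=\int_0^\chi H\tilde R^{-1/2}d\chi$. Both integrands are polynomials in $\cos\chi$ at each PN order. Hence $g_t$ and $g_\varphi$ are finite sine series that vanish at $\eta=0$.

### B. Radiation reaction

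On the Newtonian hyperbola,
$$
\begin{gathered}
t=\varpi\sinh v-\alpha v,\qquad r=\varpi\cosh v-\alpha,\qquad \Sigma=\varpi\sinh v,\\
\Sigma^2=r^2+2\alpha r-1,\qquad \varpi\zeta=1-\alpha r+i\Sigma .
\end{gathered}\tag{3.4}
$$
The azimuth runs between $\mp\varphi_\infty$, where $\varphi_\infty=\pi-\vartheta$ and $\vartheta=\operatorname{arccot}\alpha$. We need three functions that vanish in the far past:
$$
\begin{aligned}
\Phi&=\varphi+\varphi_\infty=i\ln(1-e^{v+i\vartheta})-i\ln(1-e^{v-i\vartheta}),\\
\Lambda&=\ln(1-e^{v+i\vartheta})+\ln(1-e^{v-i\vartheta}),\\
\Psi&=-i\operatorname{Li}_2(e^{v+i\vartheta})+i\operatorname{Li}_2(e^{v-i\vartheta}).
\end{aligned}\tag{3.5}
$$
They satisfy $\partial_v\Phi=s$, $\partial_v\Lambda=1+\rho$ and $\partial_v\Psi=\Phi$.

The harmonic-gauge reaction acceleration is [14]
$$
\tfrac85\nu\eta^5\alpha^2s^3\left[\left(3\dot{\mathbf x}^2+\tfrac{17}3\alpha s\right)\rho\,\frac{\mathbf x}{r}-(\dot{\mathbf x}^2+3\alpha s)\dot{\mathbf x}\right],
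$$
with $\dot{\mathbf x}^2=1+2\alpha s$. Let $\delta h$, $\delta s$ and $\delta t$ be the perturbations of $h=r^2\dot\varphi$, $s$ and $t$ at fixed $\varphi$, divided by $\frac85\nu\eta^5\alpha^2$. With primes denoting $d/d\varphi$, the linearized Binet equations are
$$
\begin{aligned}
\delta h'&=-s(1+5\alpha s),\\
\delta s''+\delta s&=-2\alpha\,\delta h-\rho s\left(3+\tfrac{35}3\alpha s\right),\\
\delta t'&=-r^2(\delta h+2r\,\delta s).
\end{aligned}\tag{3.6}
$$

The solution with $\delta h=\delta s=\delta s'=\delta t=0$ at $\varphi=-\varphi_\infty$ is
$$
\begin{aligned}
\delta h&=-\Gamma_L-\rho\left(l_0+\tfrac52\alpha s\right),\\
\delta s&=2\Gamma_Ls-\Gamma_e(s-\alpha)+\rho\left[\alpha e_0+\left(1+\tfrac{115}{36}\alpha^2\right)s+\tfrac{35}{24}\alpha s^2\right],\\
\delta t&=(\alpha\Gamma_E-\Gamma_e-\alpha r\Gamma_e)\Sigma-\alpha^2\Theta-\alpha e_0r^2\\
&\quad+\left(-1+\tfrac{443}{72}\alpha^2+\tfrac{425}{24}\alpha^4\right)r+\alpha t_0 .
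\end{aligned}\tag{3.7}
$$
Here
$$
\Gamma_L=l_1\Phi+l_0,\quad \Gamma_e=e_1\Phi+e_0,\quad \Gamma_E=c_1\Phi+\alpha c_0,\quad \Theta=c_1\Psi+\alpha c_0\Lambda,\tag{3.8}
$$
and
$$
\begin{aligned}
l_1&=\tfrac\alpha2(7+15\alpha^2),& l_0&=1+\tfrac{15}2\alpha^2,\\
e_1&=\tfrac\alpha{24}(121+425\alpha^2),& e_0&=\frac{72+1213\alpha^2+1275\alpha^4}{72\varpi^2},\\
c_1&=\tfrac18(37+366\alpha^2+425\alpha^4),& c_0&=\tfrac1{24}(673+1275\alpha^2),\\
t_0&=\tfrac1{72}(6+4463\alpha^2+7650\alpha^4)-e_0 .
\end{aligned}\tag{3.9}
$$

Substitution in Eq. (3.6) verifies this solution. One uses $s'=-\rho$, $\rho'=s-\alpha$, $v'=r$, $\rho^2=1+2\alpha s-s^2$ and $\alpha\Gamma_E=3(\varpi^2\Gamma_e-\Gamma_L)$. The initial conditions follow from the incoming expansions
$$
\rho=-1-\alpha s+\tfrac12\varpi^2s^2+O(s^3),\qquad \Phi=s-\tfrac12\alpha s^2+O(s^3).
$$

At fixed time the perturbations are $\delta\varphi=-s^2\delta t$ and $\delta\ln r=-r\,\delta s-\rho s\,\delta t$. Initially $\delta s=O(s^3)$ and $\delta t=O(s)$. Thus $\delta\mathbf x\to0$ in the past, which is the boundary condition of [1].

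Adding Eq. (2.3), the total 2.5PN change of $B_m$ is $\nu\eta^5\Delta B_m$, with
$$
r\Delta B_m=-\alpha^2\left[\tfrac{24}5r^2\delta s+\tfrac{68}9\rho s\right]B_m-\left[\tfrac85\alpha^2\delta t-\tfrac{20}9\alpha^2s+\tfrac43\alpha\right]\partial_vB_m .\tag{3.10}
$$

## IV. Explicit evaluation of $U_3$

Let $\mathscr C$ be the line $\operatorname{Im}v=\delta\operatorname{sgn}u$, with $0<\delta<\vartheta$, and define
$$
\langle F\rangle=\int_{\mathscr C}dv\;e^{iu(\varpi\sinh v-\alpha v)}F(v).\tag{4.1}
$$
For the functions considered here, the Fourier transform at $u\ne0$ is $\hat F=\langle rF\rangle$.

To see this, note that these functions are holomorphic for $|\operatorname{Im}v|<\vartheta$ and grow at most like a power of $e^{|\operatorname{Re}v|}$. Each derivative $d/dt=s\,\partial_v$ removes one such power, so a sufficiently high derivative has an absolutely convergent transform. Its contour can be moved to $\mathscr C$, because $u\operatorname{Im}t\ge0$ at both ends of the intervening strip. On $\mathscr C$ the integrand decays doubly exponentially, and the derivatives can be integrated back without boundary terms.

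### A. Conservative part

The same contour argument applies to each PN coefficient. Since $dt/dv=r(N\tilde R)^{-1/2}$, we introduce
$$
Z_m=(N\tilde R)^{-1/2}\,\mathcal P_m\,e^{i(mg_\varphi+ug_t)}=\sum_j(z_{mj}+z'_{mj}\ln r)\,e^{ij\chi}.\tag{4.2}
$$
The sum is finite through $\eta^6$. Indeed, $s$, $\dot r$, $r\dot\varphi$, $g_t$ and $g_\varphi$ are trigonometric polynomials in $\chi$, and the exponent is $O(\eta^2)$. The coefficients follow by multiplying these polynomials.

Set $u_1=u\tau_0s_1N^{-3/2}$, $u_0=u(\tau_0s_0N^{-3/2}-\tau_1N^{-1/2})$ and $\kappa_m=mK+uf$. With $r$ and $\chi$ given by Eq. (3.2), define
$$
\mathcal G(\kappa,\lambda)=\int_{\mathscr C}dv\;e^{i(u_1\sinh v-u_0v+\kappa\chi)}\,r^\lambda .\tag{4.3}
$$
Inserting Eq. (3.3) in $(-iu)^3\int dt\,e^{iut}B_m\mathcal P_m$ gives
$$
\boxed{\hat{\mathcal U}^{\rm cons}_m=iu^3\sum_j\left(z_{mj}+z'_{mj}\partial_\lambda\right)\mathcal G(\kappa_m+j,\lambda)\Big|_{\lambda=4}.}\tag{4.4}
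$$
This is to be expanded through $\eta^6$. No expansion in $\alpha$ is involved.

The tails need only the 1PN truncation. At that order [9], $\mathcal C=-\mathcal B/\dot r=(1-2\nu)\eta^2$, $\mathcal D=0$ and
$$
\mathcal A=1+\tfrac16\eta^2\left[(5-19\nu)\dot{\mathbf x}^2-(5-13\nu)\alpha s\right].
$$
This yields
$$
\begin{aligned}
s_0&=\alpha+\eta^2\alpha[2+(6-\nu)\alpha^2],\qquad N=1+\eta^2(6-\nu)\alpha^2,\\
u_1&=us_1\{1+\eta^2[\tfrac12-\nu-(6-\nu)\alpha^2]\},\\
u_0&=u\alpha[1+\tfrac12\eta^2(\nu-3)],\qquad \kappa_m=m(1+3\eta^2\alpha^2),\\
Z_m&=1+\tfrac16\eta^2\big\{8-25\nu+(29-34\nu)\alpha s+3im\nu\alpha\rho\\
&\qquad\qquad+(1-2\nu)[2im\rho s+(3-m^2)s^2]\big\}.
\end{aligned}\tag{4.5}
$$

### B. Dissipative part

In Eqs. (2.4) and (2.5) we may use the Newtonian moments
$$
M_{ij}=\mu x^{\langle ij\rangle},\quad M_{ijk}=-\mu X_{12}x^{\langle ijk\rangle},\quad S_i=\mu e_z^i,\quad S_{ij}=-\mu X_{12}x^{\langle i}e_z^{j\rangle}.
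$$
Their contractions are listed in Table I. By bilinearity, time derivatives act directly on the corresponding factors.

**Table I.** Components of the quadratic structures in units of $-\mu^2X_{12}$, with $A_m=r^2e^{im\varphi}$.

| Structure | $m=3$ | $m=1$ |
|---|---|---|
| $M_{a\langle i}M_{jk\rangle a}$ | $\frac1{10}A_2B_1+\frac16A_0B_3$ | $\frac15A_2B_{-1}-\frac1{10}A_0B_1+\frac16A_{-2}B_3$ |
| $\epsilon_{ab\langle i}M_{j\underline a}S_{k\rangle b}$ | $-\frac i2A_2\zeta$ | $-\frac i2A_2\bar\zeta+\frac i3A_0\zeta$ |
| $S_{\langle i}S_{jk\rangle}$ | $0$ | $-\frac43\zeta$ |
| $\epsilon_{ab\langle i}M_{jk\rangle a}S_b$ | $-iB_3$ | $-\frac i3B_1$ |

We differentiate using $\dot s=-\rho s^2$, $\dot\rho=s^2(s-\alpha)$ and $\dot\varphi=s^2$, and then eliminate $\rho^2$. The result is
$$
\mathcal U^{\rm quad}_m=\nu\eta^5\alpha^2s^2e^{im\varphi}\mathcal N_m,\qquad \dot{\mathcal U}^{\rm mem}_m=i\nu\eta^5\alpha^3s^4e^{im\varphi}\mathcal M_m,
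$$
where
$$
\begin{aligned}
90\mathcal N_1&=-312-632\alpha s+(6216+340\alpha^2)s^2+13102\alpha s^3-9993s^4\\
&\quad-i\rho s(888+2114\alpha s+8562s^2),\\
90\mathcal N_3&=-312-632\alpha s+(8904+340\alpha^2)s^2+22878\alpha s^3-6225s^4\\
&\quad-i\rho s(2664+6342\alpha s-1290s^2),\\
\tfrac{15}4\mathcal M_1&=-9s-14\alpha s^2-116s^3+i\rho(4+11s^2),\\
\tfrac{15}4\mathcal M_3&=-27s-42\alpha s^2+4s^3+i\rho(4-61s^2).
\end{aligned}\tag{4.6}
$$
Therefore
$$
\hat{\mathcal U}^{\rm diss}_m=\left\langle iu^3\,r\Delta B_m+e^{im\varphi}\left(\alpha^2s\,\mathcal N_m-\frac{\alpha^3}{u}s^3\mathcal M_m\right)\right\rangle .\tag{4.7}
$$

By Eq. (3.4), this is a finite combination of the integrals
$$
I_k[w]=\langle r^kw\rangle,\qquad J_k[w]=\langle r^k\Sigma w\rangle,\qquad w\in\{1,\Phi,\Lambda,\Psi\}.
$$
The key property, visible in Eqs. (3.7) and (3.10), is that negative $k$ occur only for $w=1$.

Apply $\langle\partial_vF\rangle=-iu\langle rF\rangle$ to $F=r^kw$ and $F=r^k\Sigma w$. Since $\partial_vr=\Sigma$ and $\partial_v\Sigma=r+\alpha$, we get
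$$
\begin{aligned}
-iuI_{k+1}[w]&=kJ_{k-1}[w]+I_k[\partial_vw],\\
-iuJ_{k+1}[w]&=(k+1)I_{k+1}[w]+(2k+1)\alpha I_k[w]-kI_{k-1}[w]+J_k[\partial_vw].
\end{aligned}\tag{4.8}
$$
For $k\ge0$ these relations lower every positive index to zero. The process terminates because $\partial_v$ sends $\Psi$ to $\Phi$, and sends $\Phi$ and $\Lambda$ to rational functions of $r$ and $\Sigma$.

For $w=1$ and $k\le-1$, we solve them instead for $J_{k-1}$ and $I_{k-1}$. This eliminates all indices below $-1$. For example, $J_{-2}=iuI_0$ and $I_{-2}=\alpha I_{-1}-iuJ_0$.

Only ten integrals remain:
$$
\langle w\rangle,\quad\langle\Sigma w\rangle\quad(w=1,\Phi,\Lambda,\Psi),\qquad \langle s\rangle,\qquad\langle\rho\rangle .\tag{4.9}
$$
Two of them are Bessel functions:
$$
\langle1\rangle=2e^{\pi|u|\alpha/2}K_{iu\alpha}(|u|\varpi),\qquad \langle i\Sigma\rangle=2\varpi\operatorname{sgn}(u)\,e^{\pi|u|\alpha/2}K'_{iu\alpha}(|u|\varpi).
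$$

Carrying out the reduction (4.8) on Eq. (4.7), we obtain
$$
\boxed{
\begin{aligned}
\hat{\mathcal U}^{\rm diss}_m=\frac{\alpha^2}{\varpi^m}\Big\langle\;&\tfrac85\alpha\left[\alpha(u\alpha\Theta-me_0-ut_0)F^0_m+i\alpha\Gamma_EF^E_m+i\Gamma_eF^e_m\right]\\
&-\tfrac43uF^0_m+P_1+iP_2\Sigma+\alpha P_3s+i\alpha P_4\rho\;\Big\rangle .
\end{aligned}}\tag{4.10}
$$
The polynomials $P_a$ are in Table II, and
$$
\begin{aligned}
F^0_1&=(6-5u)(1+i\Sigma),\\
F^E_1&=u-5u^2+i\Sigma(-6+6u-5u^2),\\
F^e_1&=-6\alpha^2+(10\alpha^2-1)u+5u^2+i\Sigma[6+(5\alpha^2-6)u+5u^2],\\[4pt]
F^0_3&=6(3\alpha^2-1)+(15-21\alpha^2)u-12u^2\\
&\quad+i\Sigma[6(\alpha^2-3)+(21-15\alpha^2)u-12u^2],\\
F^E_3&=-(3+15\alpha^2)(u+u^2)-12u^3\\
&\quad+i\Sigma[6(3-\alpha^2)+6(3\alpha^2-1)u+(3-21\alpha^2)u^2-12u^3],\\
F^e_3&=18\alpha^2(3-\alpha^2)+(3-87\alpha^2+42\alpha^4)u+(3+75\alpha^2)u^2+12u^3\\
&\quad+i\Sigma[18(3\alpha^2-1)+(6-111\alpha^2+15\alpha^4)u+(69\alpha^2-3)u^2+12u^3].
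\end{aligned}\tag{4.11}
$$
The same reduction applied to $iu^3\langle rB_m\rangle$ gives the Newtonian limit of Eq. (4.4):
$$
\hat{\mathcal U}^{\rm N}_m=i\alpha\varpi^{-m}\langle F^0_m\rangle .\tag{4.12}
$$

**Table II.** Coefficient of $u^k$ in $360P_a$ for $m=1$, and in $1800P_a$ for $m=3$. A list $[x_0,x_1,\dots]$ stands for $\sum_jx_j\alpha^{2j}$.

| $m$ | $k$ | $P_1$ | $P_2$ |
|---|---|---|---|
| 1 | 0 | [0, −1440, 193824, 367200] | [0, −125954, −289900, −79170] |
| 1 | 1 | [1248, 33700, −11684, −102000] | [1392, 29993, 54375] |
| 1 | 2 | [−1848, −5298] | [−3048, −8823] |
| 1 | 3 | [3828] | [3828] |
| 3 | 0 | [0, 21600, −3611520, −6986880, 1836000] | [0, 495087, −494405, −2706615, 17325] |
| 3 | 1 | [−6240, −63966, 2884492, 6702090, −1530000] | [−20880, −268808, 956830, 3463050] |
| 3 | 2 | [27720, −108296, −498060, −1224000] | [52680, 26939, 237555] |
| 3 | 3 | [−11940, −33350] | [−37260, −18995] |
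| 3 | 4 | [50640] | [50640] |

| $m$ | $k$ | $P_3$ | $P_4$ |
|---|---|---|---|
| 1 | −1 | [19902, 232974, 377490, 79170] | [0] |
| 1 | 0 | [−7527, −56990, 108849, 367200] | [−19902, −107020, −87590] |
| 1 | 1 | [11175, 1525, −212520, −306000] | [8535, −2315, −51000] |
| 1 | 2 | [−2325] | [−2325] |
| 3 | −1 | [−81105, −1355760, −1094490, 3618840, −17325] | [0] |
| 3 | 0 | [87480, 1097598, −1920700, −10194930, 1836000] | [81105, 860673, 1588895, −912225] |
| 3 | 1 | [−102600, −421750, 1021470, 3238200, −4590000] | [−102600, −331030, −1730370, −1071000] |
| 3 | 2 | [96165, −233215, −2550240, −3672000] | [96165, −247615, −612000] |
| 3 | 3 | [39675] | [39675] |

## V. Loop expansion and comparison with known results

### A. Convergence

At fixed $t$, the $\alpha$ derivatives of the moments near $\alpha=0$ are polynomially bounded in $t$. The Fourier transform therefore commutes with the expansion in $G$. The $n$-loop waveform is the $\alpha^{n+1}$ term of Eq. (2.7).

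This series converges for $|\alpha|<1$ at each PN order considered. Take $u>0$, the other sign being symmetric. In the disc, $|\arg\varpi|<\pi/4$ and $\pi/4<\operatorname{Re}\vartheta<3\pi/4$. The fixed contour $v=y+i\pi/4$ thus avoids the zeros of $r$ and the cuts in Eq. (3.5). On it,
$$
\operatorname{Im}(\varpi\sinh v)=\tfrac12|\varpi|\left[e^y\sin\left(\tfrac\pi4+\arg\varpi\right)+e^{-y}\sin\left(\tfrac\pi4-\arg\varpi\right)\right].
$$
Both sines are positive, so the decay is doubly exponential and locally uniform in $\alpha$.

Apart from the exponential in Eq. (4.1), each PN coefficient of the integrands is a polynomial in $e^{\pm v}$, $v$, $s$, $\Phi$, $\Lambda$ and $\Psi$. Its coefficients are holomorphic in the disc, because the roots $\alpha\pm\varpi$ stay simple there. The factor $\mathcal T$ is polynomial in $\alpha$. The waveform is therefore holomorphic in the disc, and can be expanded under the integral sign.

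The disc cannot be enlarged. For $u<0$, Eq. (4.12) gives
$$
\hat{\mathcal U}^{\rm N}_1=\frac{2i\alpha}\varpi(6+5|u|)\,e^{\pi|u|\alpha/2}\left[K_{iu\alpha}-\varpi K'_{iu\alpha}\right](|u|\varpi),
$$
which diverges like $\varpi^{-1-|u|}$ as $\alpha\to i$. For $\alpha>1$, that is for Newtonian deflections above $90^\circ$, one must use the unexpanded formulas.

### B. The dissipative term through three loops

Let $K_0=K_0(|u|)$ and $K_1=\operatorname{sgn}(u)K_1(|u|)$. As in [1], let $Q^{\rm as2}_{1/2}$, $Q^{\rm as}_1$ and $Q^{\rm at}_{1/2}$ be the Fourier transforms of
$$
\frac{\operatorname{arcsinh}^2T}{\sqrt{1+T^2}},\qquad \frac{\operatorname{arcsinh}T}{1+T^2},\qquad \frac{\arctan T}{\sqrt{1+T^2}} .
$$
Expanding Eq. (4.1) with $T=\sinh v$ gives
$$
\begin{aligned}
\langle1\rangle&=(2+\pi\alpha|u|)K_0-\alpha^2\left(uK_1+\tfrac12u^2Q^{\rm as2}_{1/2}\right)+O(\alpha^3),\\
\langle i\Sigma\rangle&=-(2+\pi\alpha|u|)K_1+\alpha^2\left(uK_0-\tfrac12u^2\partial_uQ^{\rm as2}_{1/2}\right)+O(\alpha^3),\\
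\langle s\rangle&=\pi e^{-|u|}+\alpha u(2K_1-iQ^{\rm as}_1)+O(\alpha^2),\\
\langle i\rho\rangle&=\pi\partial_ue^{-|u|}-\alpha u(2K_0+i\partial_uQ^{\rm as}_1)+O(\alpha^2),\\
\langle\Phi\rangle&=\pi K_0+Q^{\rm at}_{1/2}+O(\alpha),\qquad \langle i\Sigma\Phi\rangle=\partial_u\langle\Phi\rangle+O(\alpha).
\end{aligned}\tag{5.1}
$$

Write $\hat{\mathcal U}^{\rm diss}_m=\sum_{n\ge1}\alpha^{n+1}D^{(n)}_m$. Equation (4.10) then yields
$$
\begin{aligned}
D^{(1)}_m&=2\mathcal W_mK_0,\\
D^{(2)}_m&=\pi|u|\,\mathcal W_mK_0+\tfrac{16i}5\mathcal O_mK_0+\pi\mathcal V_me^{-|u|},\\
D^{(3)}_m&=k_{m0}K_0+k_{m1}K_1-\tfrac12u^2\mathcal W_mQ^{\rm as2}_{1/2}-iu\,\mathcal V_mQ^{\rm as}_1\\
&\quad+\tfrac{2i}3\mathcal O_mQ^{\rm at}_{1/2}+i\pi\left(\tfrac23+\tfrac85|u|\right)\mathcal O_mK_0 .
\end{aligned}\tag{5.2}
$$
Here $\mathcal V_m=(P_3+P_4\partial_u)_{\alpha=0}$. The operator $\mathcal O_m$ is $F^e_m$ at $\alpha=0$, with $i\Sigma$ replaced by $\partial_u$ placed to the right of its coefficient. The remaining quantities are
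$$
\begin{aligned}
30\mathcal W_1&=u(-136+46u+319u^2)+u(-124-54u+319u^2)\partial_u,\\
30\mathcal W_3&=u(136-138u+281u^2+844u^3)+u(372+38u-141u^2+844u^3)\partial_u,\\
180k_{10}&=-4896+60466u-17493u^2+87u^3+1914u^4,\\
180k_{11}&=149312-44312u+23130u^2-687u^3-1914u^4,\\
900k_{30}&=73440-345951u+211564u^2-185345u^3-119865u^4+25320u^5,\\
900k_{31}&=-731712+633128u-325319u^2+138290u^3+107205u^4-25320u^5 .
\end{aligned}\tag{5.3}
$$

The three-loop dissipative term thus involves only integrals already present in [1]. The dilogarithmic masters enter Eq. (4.10) at four loops, through
$$
\tfrac{74}5\,u\,\alpha^5\left\langle\operatorname{Ti}_2(e^v)\,F^0_m\right\rangle_{\alpha=0},\qquad \operatorname{Ti}_2(z)=\int_0^z\frac{\arctan y}y\,dy .
$$

### C. Two comparisons

First, inserting Eq. (5.1) in Eqs. (4.12) and (1.3) reproduces all the two-loop coefficients $A_0,\dots,A_3$ displayed in [1].

Second, Eqs. (2.3) and (4.6) are local, so they can be tested on a circular orbit. Restore $p_\infty^2$ by dimensional analysis, and set $GM=r=1$, $\rho=0$, $p_\infty^2=-1$. Then
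$$
\mathcal N_1=-\tfrac{2447}{90},\qquad\mathcal N_3=\tfrac{8409}{90},\qquad\mathcal M_1=-\tfrac{484}{15},\qquad\mathcal M_3=-\tfrac{44}{15}.
$$
In units of $\nu\eta^5B_m$, Eq. (2.3) contributes $\frac{32}9m^4$ to $\mathcal U_m$. The inspiral $\dot r=-\frac{64}5\nu\eta^5$ contributes $\frac{288}5m^2$. The fractional correction is therefore $i\nu\eta^5$ times
$$
\frac1{m^3}\left[\mathcal N_m+\frac{\mathcal M_m}m+\frac{32}9m^4+\frac{288}5m^2\right]=\begin{cases}17/10,&m=1,\\ 80897/2430,&m=3.\end{cases}\tag{5.4}
$$
After conjugation to the $e^{-im\varphi}$ convention, these equal the non-tail 2.5PN terms of the $(3,1)$ and $(3,3)$ modes in [13].

## VI. Comparison with soft theorems

As $u\to0$, the transform must behave as $i[\mathcal U_m]/u$, where the bracket denotes the total jump in time [15]. We compute this jump without using the reduction of Sec. IV.

Evaluating Eq. (3.7) at the outgoing end gives the changes in final speed and direction:
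$$
\delta V=-\tfrac{16}{15}\nu\eta^5\alpha^3(c_1\varphi_\infty+\alpha c_0),\qquad \delta\varphi_{\rm out}=\tfrac{16}5\nu\eta^5\alpha^3(e_1\varphi_\infty+e_0).\tag{6.1}
$$
They contribute $6e^{im\varphi_\infty}(3\delta V+im\,\delta\varphi_{\rm out})$ to the jump.

The nonlinear memory is the integral over $\varphi$ of the trigonometric polynomial $i\nu\eta^5\alpha^3s^2e^{im\varphi}\mathcal M_m$. Exactly in $G$, it is
$$
\begin{aligned}
{}[\mathcal U^{\rm mem}_1]&=-i\nu\eta^5\alpha^3\Big[\frac{\varpi\varphi_\infty}{30}(653+8920\alpha^2+13195\alpha^4)\\
&\qquad\qquad+\frac{\alpha}{90\varpi}(14521+53150\alpha^2+39585\alpha^4)\Big],\\
[\mathcal U^{\rm mem}_3]&=i\nu\eta^5\alpha^3\Big[\frac{\varpi^3\varphi_\infty}{60}(79+1155\alpha^2)\\
&\qquad\qquad+\frac{\alpha}{900\varpi^3}(10527+41275\alpha^2+47385\alpha^4+17325\alpha^6)\Big].
\end{aligned}\tag{6.2}
$$

We use the polarization structures of [1],
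$$
X=\bar m_2(\bar m_2n_1+2\bar m_1n_2),\qquad \tilde X=\bar m_1(\bar m_1n_2+2\bar m_2n_1),\qquad \tilde Y=\bar m_2^2n_2 .
$$
The total 2.5PN jump then begins with
$$
\begin{aligned}
\frac{[U_3]_{\eta^5}}{\nu^2MX_{12}\eta^5}={}&\alpha^3\left[\frac{16}5X+\pi\left(\frac{409}{960}\tilde X+\frac{25309}{2880}\tilde Y\right)\right]\\
&+\alpha^4\left[\frac{2\pi}3X+\frac{464}{675}\tilde X+\frac{30952}{225}\tilde Y\right]+O(\alpha^5).
\end{aligned}\tag{6.3}
$$
The first line agrees with the two-loop soft coefficient of [1]. At three loops, the ratio of the first two coefficients of $[\mathcal U^{\rm mem}_3]$ is $(976/75)/(79\pi/120)$. This equals the ratio $(244/45)/(79\pi/288)$ implied by Table III of [7].

The soft limit also tests the reduced three-loop term. Equations (6.1) and (6.2) require the real part of the $1/u$ coefficient of $D_m^{(3)}$ to be $37328/45$ for $m=1$ and $-60976/75$ for $m=3$. These are exactly $k_{11}(0)$ and $k_{31}(0)$.

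Finally, the logarithmic drift of the outgoing orbit produces a term $6\alpha e^{im\varphi_{\rm out}}/t$ in $\mathcal U_m$. Its variation requires the coefficient of $\ln u$ in $D^{(3)}_m$ to be $96/5$ for $m=1$ and $-288/5$ for $m=3$. With $K_0\simeq-\ln u$ and $\partial_uQ^{\rm at}_{1/2}\simeq2i\ln u$, Eq. (5.2) gives $136/5-8$ and $-408/5+24$, as required.

## VII. Concluding remarks

Equations (2.7), (4.4) and (4.10) extend the octupolar waveform of [1] from two loops to all loop orders, for generic masses and with no loss of PN accuracy. The dissipative part is of order $\nu^2$ in $U_3$, and so lies outside first-order self-force calculations. It is given here in fully reduced form, with its three-loop term in Eq. (5.2).

The result has three limits. The conservative coefficients at $\eta^4$ and $\eta^6$ are specified by Eq. (4.2) in terms of the published polynomials of [9,12], and we have not tabulated them. At two loops, [3] remains more accurate in velocity. Our comparisons use only the printed formulas cited above, and not the ancillary files of [1,3].

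The orbit (3.7) and the recurrences (4.8) do not depend on the multipole, so they can also be used for the odd-parity sector.
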